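# Exact separability thresholds and bound entanglement in the spin-1/2 Ising-Heisenberg planar lattice of trigonal bipyramids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal entanglement in the spin-1/2 Ising-Heisenberg lattice of trigonal bipyramids is classified exactly. Necessary and sufficient conditions are derived for genuine tripartite entanglement, separability across a cut and full separability of a Heisenberg triangle, at every temperature and in both the ordered and the disordered phase. The Gibbs state of the whole lattice becomes fully separable at an explicit temperature that depends on neither the Ising coupling nor the lattice geometry. Just below this temperature it is entangled, although separable across every bipartition. In the chiral regime the pair concurrence always vanishes strictly below the critical temperature, whereas three-spin entanglement can survive to an arbitrarily large multiple of it.

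## 1. Introduction

Ising-Heisenberg lattices are among the few planar quantum magnets in which entanglement can be followed exactly through a thermal phase transition. For the lattice of trigonal bipyramids [1], Gálisová [2] calculated the concurrence of two Heisenberg spins. She concluded that entanglement of chiral character disappears below or exactly at the critical temperature, while non-chiral entanglement may outlive it. The concurrence was later studied in a magnetic field as well [3]. However, a vanishing concurrence does not imply that the three spins of a triangle are unentangled.

More is known about an isolated triangle. Wang, Fu and Solomon obtained its concurrence [4]. Canosa and Rossignoli obtained its negativity and showed that the corresponding threshold is independent of the field [5]. Biseparability of permutation-invariant three-qubit states reduces to a semidefinite program [6]. Full separability is harder. It has been characterized for isotropic states [7], among which the thermal antiferromagnetic triangle is bound entangled in a temperature window [8,9], and for mixtures of Dicke states [10]. A related inequality detects bound entanglement in noisy W states [11]. Recent work on anisotropic thermal clusters relies on witnesses and numerically constructed decompositions [12,13]. To our knowledge, no necessary and sufficient condition is available for the XXZ triangle, either isolated or embedded in a lattice.

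The aim of this Letter is to derive such a condition and to use it to determine the entanglement of the model of Ref. [2] at all temperatures. Section 2 introduces the model and the density matrix of a triangle. Section 3 proves the separability criteria, extends them to the whole lattice and sharpens the earlier findings on the concurrence. Section 4 collects the conclusions.

## 2. Model and its exact treatment

Ising spins $\sigma=\pm1/2$ occupy the sites of a square lattice, and each bond $j$ carries a triangle of Heisenberg spins $1/2$. The Hamiltonian is a sum of the commuting terms

$$
\hat{\mathcal H}_j=-J_H\sum_{k=1}^3\left[\Delta\big(\hat S^x_{j,k}\hat S^x_{j,k+1}+\hat S^y_{j,k}\hat S^y_{j,k+1}\big)+\hat S^z_{j,k}\hat S^z_{j,k+1}\right]-J_I\,\ell_j\sum_{k=1}^3\hat S^z_{j,k},
\tag{1}
$$

where $\ell_j\in\{0,\pm1\}$ is the sum of the two Ising spins of the bond. We take $\Delta>0$ and $J_I>0$. The sign of $J_I$ is immaterial, since it is reversed by flipping all Ising spins.

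### 2.1. Plaquette spectrum and Ising mapping

A triangle with total spin $t$ and projection $m$ has, up to a constant, the energy

$$
-\tfrac12J_H\Delta\,t(t+1)+\tfrac12J_H(\Delta-1)m^2-J_I\ell m .
$$

The levels with $t=1/2$ are doubly degenerate because of chirality. With $\beta=1/(k_BT)$, we put

$$
r=e^{-3\beta J_H\Delta/2},\qquad w_0=3e^{-\beta J_H(\Delta-1)} .
\tag{2}
$$

Let $Z_\ell$ be the partition function of a triangle at given $\ell$. Tracing out the triangles leaves an Ising model of the variables $2\sigma=\pm1$ [1], whose dimensionless coupling $K$ satisfies

$$
e^{2K}=\frac{Z_{\pm1}}{Z_0}=\frac{w_0\cosh(3\beta J_I/2)+3(1+2r)\cosh(\beta J_I/2)}{w_0+3(1+2r)} .
\tag{3}
$$

This model is ordered for $e^{2K}>1+\sqrt2$ [14], with spontaneous magnetization [15]

$$
M=\langle2\sigma\rangle=\left(1-\sinh^{-4}2K\right)^{1/8},
\tag{4}
$$

and $M=0$ otherwise. As in Ref. [2], we use the state with $M\ge0$. Since $\cosh(3/2)<1+\sqrt2$, any critical temperature obeys $k_BT_c<J_I$.

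The probabilities of the three values of $\ell$ are $P_{\pm1}=(1+c\pm2M)/4$ and $P_0=(1-c)/2$, where $c$ is Onsager's nearest-neighbour correlation [14].

### 2.2. Density matrix of a triangle

Let $|D_k\rangle$ be the symmetric state with $k$ down spins, so that $m=3/2-k$. For $k=1,2$, let $\Pi_k$ project onto the two chiral states with $k$ down spins. The reduced state of a triangle is

$$
\rho=\sum_{k=0}^3a_k|D_k\rangle\langle D_k|+r\,(a_1\Pi_1+a_2\Pi_2),
\tag{5}
$$

with

$$
a_k\propto e^{-\beta J_H(\Delta-1)m^2/2}f(m),\qquad f(m)=\sum_\ell \frac{P_\ell}{Z_\ell}\,e^{\beta J_I\ell m}.
$$

The invertible local filter $\mathrm{diag}(1,\sqrt x)^{\otimes3}$ multiplies $a_k$ by $x^k$ and preserves every separability property. We may therefore rescale to $a_1=a_2=1$, $a_0=w_+/3$ and $a_3=w_-/3$, where

$$
w_\pm=w_0\,\frac{f(\pm3/2)\,f(\mp1/2)}{f(\pm1/2)^2}.
\tag{6}
$$

The fraction in Eq. (6) has the form $\langle Y^2\rangle/\langle Y\rangle^2$ for a random variable $Y\in[e^{-\beta J_I},e^{\beta J_I}]$. Such a variable satisfies $\langle Y^2\rangle\le2\cosh(\beta J_I)\langle Y\rangle-1\le\cosh^2(\beta J_I)\langle Y\rangle^2$. Hence

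$$
w_0\le w_\pm\le w_0\cosh^2(\beta J_I).
\tag{7}
$$

In the disordered phase $w_+=w_-$. For an isolated triangle in any longitudinal field, $w_+=w_-=w_0$.

## 3. Multipartite entanglement

A state is *fully separable* if it is a mixture of products of single-spin states. A three-spin state is *biseparable* if it is a mixture of states each separable across some cut, and *genuinely tripartite entangled* otherwise. We write PPT for positive partial transpose and define

$$
g_G(r)=\max\{0,1-2\sqrt r\}^2,\qquad
g_P(r)=\frac{2(1-r)^2}{2+r},\qquad
g_S(r)=\begin{cases}(1-r)^2,&r\le2,\\ 2r-3,&r\ge2.\end{cases}
\tag{8}
$$

These functions satisfy $g_G<g_P<g_S$ for all positive $r\ne1$.

**Result 1.** Consider any state of the form (5) with $r,a_k>0$, and let $w=\min\{w_+,w_-\}$.

**(a)** The state is biseparable if and only if $w\ge g_G(r)$.

**(b)** It is separable across every cut if and only if it is PPT, that is, if and only if $w\ge g_P(r)$.

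**(c)** It is fully separable if and only if there are real numbers $p,q$ with

$$
(1-pq)^2\le4(1-p)(1-q),\qquad
w_+\ge p^2+\frac{2y_1^2}{y_2},\qquad
w_-\ge q^2+\frac{2y_2^2}{y_1}.
\tag{9}
$$

Here $y_1=p+r-1$ and $y_2=q+r-1$ must either both be positive or both be zero. In the latter case the two fractions are omitted.

**(d)** If $r\le1$ or $w_+=w_-$, full separability is equivalent to $w\ge g_S(r)$. In all cases $w\ge g_S(r)$ is sufficient and $w_++w_-\ge2g_S(r)$ is necessary.

The closed form in (d) covers $J_H>0$ at all temperatures, and $J_H<0$ throughout the disordered phase. Part (c) settles the remaining case. Part (b) is essentially the negativity calculation of Ref. [5] and is included for completeness.

### 3.1. Separability across a cut and genuine tripartite entanglement

We use the reduction of Ref. [6]. By *averaging* we mean averaging over spin permutations and collective rotations about $z$. The state $\rho$ is biseparable exactly when it is the average of a state separable across the cut $1|23$. That state can be chosen invariant under $z$ rotations and under the exchange of spins 2 and 3. It then splits into a part containing the singlet of spins 2 and 3, which is separable, and a qubit-qutrit part, for which separability is equivalent to PPT [16].

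Let $|\Psi\rangle=(|{+-}\rangle+|{-+}\rangle)/\sqrt2$. The qubit-qutrit part consists of the entries $a_0,a_3$, a block $\Gamma_1$ in the basis $\{|-\rangle|{++}\rangle,\ |+\rangle|\Psi\rangle\}$, and a block $\Gamma_2$ in the spin-flipped basis. Let $B_k$ be the second diagonal entry of $\Gamma_k$ and $C_k$ its off-diagonal entry. The PPT condition is

$$
|C_1|^2\le a_0B_2,\qquad |C_2|^2\le a_3B_1 .
\tag{10}
$$

Now change to the basis $(1,\sqrt2)/\sqrt3$, $(\sqrt2,-1)/\sqrt3$, whose first vector is $|D_k\rangle$. The average equals the rescaled $\rho$ precisely when

$$
\Gamma_k=\begin{pmatrix}1&\gamma_k\\ \bar\gamma_k&h_k\end{pmatrix},\qquad |\gamma_k|^2\le h_k\le2r,
$$

with the singlet part carrying the remaining weight $2r-h_k$. In these variables,

$$
3B_k=2+h_k-2\sqrt2\,\mathrm{Re}\,\gamma_k,\qquad
3\,\mathrm{Re}\,C_k=\sqrt2(1-h_k)+\mathrm{Re}\,\gamma_k ,
\tag{11}
$$

and $C_k$ is real when $\gamma_k$ is real.

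The state $\rho$ itself has $\gamma_k=0$ and $h_k=r$. Substitution into Eq. (10) proves (b).

For $r\ge1/4$, the choice $h_k=1/2$, $\gamma_k=-1/\sqrt2$ gives $C_k=0$, so $\rho$ is biseparable. For $r<1/4$, Eq. (11) implies

$$
3B_k\le2(1+\sqrt r)^2,\qquad 3|C_k|\ge\sqrt2\,(1-2\sqrt r)(1+\sqrt r).
$$

Both bounds are attained at $h_k=2r$, $\gamma_k=-\sqrt{2r}$. Equation (10) can thus be satisfied exactly when $w\ge(1-2\sqrt r)^2$, which proves (a).

### 3.2. Full separability

**Coordinates.** To a three-spin operator we assign six numbers $(N_0,N_1,N_2,N_3;E_1,E_2)$. The number $N_k$ is $\binom3k$ times its expectation value in $|D_k\rangle$. The number $E_k$ is half the sum of its off-diagonal elements between standard basis states with $k$ down spins. These numbers are unchanged by averaging, and they determine the averaged operator. The rescaled $3\rho$ has the coordinates

$$
\xi=(w_+,9,9,w_-;\ 3-3r,\ 3-3r).
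\tag{12}
$$

For a product vector $\bigotimes_i(|+\rangle+z_i|-\rangle)$, write $\prod_i(1+z_iX)=\sum_ks_kX^k$. The value $z_i=\infty$ stands for the spin state $|-\rangle$ and the factor $X$. Then

$$
N_k=|s_k|^2,\qquad E_1=\sum_{i<j}\mathrm{Re}\,z_i\bar z_j,\qquad E_2=\sum_{i<j}|z_k|^2\,\mathrm{Re}\,z_i\bar z_j ,
$$

where $k$ in the last sum is the third index. These points generate a closed convex cone $\mathcal K$, and $\rho$ is fully separable exactly when $\xi\in\mathcal K$.

Two families of product vectors are important. They are the coplanar and 120° arrangements familiar from classical triangular magnets [17].

* *Real triples* have all $z_i$ real or infinite. Up to scale, they correspond to the real cubics $s$ with non-negative discriminant
$$
\mathrm{disc}(s)=s_1^2s_2^2-4s_0s_2^3-4s_1^3s_3-27s_0^2s_3^2+18s_0s_1s_2s_3 .
$$
Their coordinates are $(s_0^2,s_1^2,s_2^2,s_3^2;\ s_0s_2,\ s_1s_3)$. They include the *poles* $|{+++}\rangle$ and $|{---}\rangle$.
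* *Umbrellas* have $z=\sqrt x\,(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$ and $0<x<\infty$. Their coordinates are $(1,0,0,x^3;\ -3x/2,\ -3x^2/2)$.

We write a general linear functional of the coordinates as

$$
L=\sum_{k=0}^3\alpha_kN_k+2\mu E_1+2\nu E_2 .
\tag{13}
$$

**Lemma.** Real triples and umbrellas generate $\mathcal K$.

*Proof.* The cone generated by the two families is closed. If it were smaller than $\mathcal K$, some $L$ would be non-negative on both families and negative on some product vector. Adding a small positive multiple of $N_2$, we may assume $B:=\alpha_2+\nu\neq0$. We then add a positive multiple of the trace, which does not change $B$, until the minimum of $L$ over normalized product vectors is zero. The zero set $\mathcal Z$ is compact and non-empty, and it contains no real triple and no umbrella.

Put $x_i=|z_i|^2$, $A=\alpha_1+\mu$ and $J_i=A+Bx_i$. Then

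$$
L=F(x_1,x_2,x_3)+2\sum_{i<j}J_k\,\mathrm{Re}\,z_i\bar z_j ,
$$

where $F$ is symmetric and affine in each argument. At a point of $\mathcal Z$, the phases minimize $L$ for the given moduli.

If some $z_i$ is $0$ or $\infty$, or some $J_i$ vanishes, at most two bonds depend on the phases. A real triple then attains the minimum, which is excluded. So $u_i=1/J_i$ is well defined and continuous on $\mathcal Z$, and

$$
L=F+J_1J_2J_3\Big(\Big|\sum_iu_iz_i\Big|^2-\sum_iu_i^2x_i\Big).
$$

The minimum over phases is again attained by a real triple unless $J_1J_2J_3>0$ and the lengths $|u_iz_i|$ obey the strict triangle inequalities. Every point of $\mathcal Z$ therefore has these two properties, and it satisfies $\sum_iu_iz_i=0$.

Choose a point of $\mathcal Z$ that maximizes $\sum_iu_i^2$. The strict inequalities persist for nearby values of $u$, so the phases can still be chosen to give $\sum_iu_iz_i=0$. Consequently

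$$
G(u)=u_1u_2u_3F-\sum_iu_i^2x_i
$$

is non-negative nearby and vanishes at the chosen point. Since $u_ix_i=(1-Au_i)/B$, the first term is symmetric and affine in each $u_i$. The second sum equals $(\sum_iu_i-A\sum_iu_i^2)/B$. Thus, at fixed $u_3$ and $u_1+u_2$, the function $G$ is affine in $u_1u_2$.

If $u_1\ne u_2$, the product $u_1u_2$ can be varied in both directions, so $G$ remains zero along this variation. Moving $u_1$ and $u_2$ apart then gives a point of $\mathcal Z$ with larger $\sum_iu_i^2$, which is impossible. By symmetry, all $u_i$ are equal. Hence all $x_i$ are equal and $\sum_iz_i=0$. Up to a rotation and a permutation this is an umbrella, a contradiction. ∎

**Sufficiency of Eq. (9).** The cubic $s=(p,3,3,q)$ has discriminant $27[4(1-p)(1-q)-(1-pq)^2]$, so it is a real triple. If $y_1,y_2>0$, add the umbrella with $x=y_2/y_1$ and weight $2y_1^2/y_2$. The sum has the values of $N_1,N_2,E_1,E_2$ required by Eq. (12). The poles supply whatever is missing from $N_0$ and $N_3$.

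In particular, the choice $p=q=1-r$ for $r\le2$, and $p=q=-1$ for $r\ge2$, shows that $w\ge g_S(r)$ implies Eq. (9).

**Necessity for $r\le1$.** Decompose $\xi$ according to the Lemma, absorbing the weights of the real terms into $s$. Umbrellas contribute negatively to $E_1$, so the real terms satisfy $\sum s_0s_2\ge3(1-r)\ge0$. The Cauchy-Schwarz inequality gives

$$
9(1-r)^2\le\sum s_0^2\sum s_2^2\le9w_+ .
$$

The same argument applies to $w_-$. Hence $w\ge g_S(r)$, and Eq. (9) holds.

**Necessity for $r>1$.** Equation (9) remains true when $w_+$ is increased. We may therefore first decrease $w_+$ until $\xi$ lies on the boundary of $\mathcal K$. There is then a functional $L\ne0$ that is non-negative on $\mathcal K$ and has $L(\xi)=0$. Evaluating it on the standard basis states shows that all $\alpha_k\ge0$.

Decompose $\xi$ according to the Lemma. The functional $L$ vanishes on every term. If no umbrella occurs, Cauchy-Schwarz gives $w_\pm\ge(r-1)^2\ge g_S(r)$, and we are done. Otherwise we shall prove the following.

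> *Claim.* The sum of the real terms equals a single real triple plus non-negative multiples of the poles.

The Claim is invariant under filtering and under the global spin flip, so we may assume that one of the umbrellas has $x=1$. The polynomial $\alpha_0-3\mu x-3\nu x^2+\alpha_3x^3$ is non-negative for $x>0$, so its zero at $x=1$ is multiple. This gives

$$
3\mu=2\alpha_0-\alpha_3,\qquad 3\nu=2\alpha_3-\alpha_0 .
$$

If $\alpha_0=\alpha_3=0$, then $L(\xi)=\alpha_1N_1+\alpha_2N_2>0$, which is false. After a spin flip and a normalization we thus have

$$
\alpha_0=3,\quad\alpha_3=3\theta,\quad\mu=2-\theta,\quad\nu=2\theta-1,\qquad0\le\theta\le1 .
$$

On real triples $L=Q_e+Q_o$, where

$$
Q_e=3s_0^2+2\mu s_0s_2+\alpha_2s_2^2,\qquad
Q_o=\alpha_1s_1^2+2\nu s_1s_3+3\theta s_3^2 .
$$

Every cubic $(s_0,0,s_2,0)$ with $s_0s_2\le0$ is a real triple, and $\mu>0$. Hence $Q_e$ is positive semidefinite, which means $\alpha_2\ge\mu^2/3$. In the same way, $Q_o$ is positive semidefinite whenever $\nu\ge0$.

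*Case 1: $Q_o$ is positive semidefinite.* This forces $\theta>0$. Both forms vanish on every real term. Since $N_1,N_2>0$, some real term has $s_1\neq0$ and some has $s_2\neq0$. Both forms are therefore perfect squares, and every real term has the form

$$
s=\Big(-\frac{\mu a}{3},\ b,\ a,\ -\frac{\nu b}{3\theta}\Big).
$$

Its coordinates are linear in $(a^2,b^2)$, and its discriminant is

$$
\frac{4\mu}{3}a^4+(1+18\kappa-27\kappa^2)\,a^2b^2+\frac{4\nu}{3\theta}b^4,\qquad\kappa=\frac{\mu\nu}{9\theta}.
$$

For $\nu\ge0$ we have $0\le\kappa\le1/9$, because $\theta-\mu\nu=2(1-\theta)^2$. The discriminant is then never negative. For $\nu<0$ it is non-negative exactly when $b^2\le\tau a^2$, for a certain constant $\tau>0$. In both situations the admissible pairs $(a^2,b^2)$ are closed under addition, which proves the Claim.

*Case 2: $Q_o$ is not positive semidefinite.* Now $\nu<0$ and $\mu>3/2$. A real term with positive discriminant would be an unconstrained local minimum of the indefinite form $Q_e+Q_o$. Hence every real term has a repeated factor.

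If that factor is $X$, then $L=\alpha_2s_2^2+3\theta s_3^2$, which can vanish only at a pole. Otherwise the cubic is $(1+zX)^2(u+vX)$. With $x=z^2$, we find $L=Uu^2+2Vuv+Wv^2$, where

$$
\begin{aligned}
U&=3+(2\mu+4\alpha_1)x+\alpha_2x^2,\\
V&=2z\,[\mu+\alpha_1+(\alpha_2+\nu)x],\\
W&=\alpha_1+(4\alpha_2+2\nu)x+3\theta x^2 .
\end{aligned}
$$

The polynomial $\Phi(x)=UW-V^2$ is non-negative for $x\ge0$. Its coefficients of $x^2$, $x^3$ and $x^4$ are

$$
9\theta+9\alpha_1\alpha_2+4\mu|\nu|,\qquad
6\theta(\mu+2\alpha_1)+|\nu|\,(6\alpha_2-4|\nu|),\qquad
3\theta\alpha_2 .
$$

The first is positive and the third is non-negative. The second is positive because $\alpha_2>3/4$ and $|\nu|\le1$. So $\Phi$ is strictly convex on $[0,\infty)$ and has at most one zero there.

Since $U>0$, this zero determines the ratio $u:v$ for each sign of $z$, and the two signs give the same coordinates. All real terms other than poles therefore have proportional coordinates. The Claim follows.

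We now return to the normalization (12). The single real triple has $s_1^2=s_2^2=9$. After sign changes that affect neither its coordinates nor its discriminant, it is $(p,3,3,q)$. If the umbrellas have weights $c_i$ and parameters $x_i$, matching $E_1$ and $E_2$ gives

$$
\sum_ic_ix_i=2y_1,\qquad \sum_ic_ix_i^2=2y_2 .
$$

By Cauchy-Schwarz, $\sum_ic_i\ge2y_1^2/y_2$ and $\sum_ic_ix_i^3\ge2y_2^2/y_1$. This yields Eq. (9) and completes the proof of (c).

Finally, $y_1^2/y_2+y_2^2/y_1\ge y_1+y_2$, so Eq. (9) implies

$$
w_++w_-\ge(p^2+2p+2r-2)+(q^2+2q+2r-2).
$$

On the range $p,q\ge1-r$, each bracket has the minimum $g_S(r)$. This completes the proof of (d). ∎

### 3.3. Thermal entanglement of the whole lattice

Let $T_G$, $T_P$ and $T_S$ be the solutions of

$$
w_0=g_G(r),\qquad w_0=g_P(r),\qquad w_0=g_S(r),
\tag{14}
$$

with $r$ and $w_0$ given by Eq. (2). There are three regimes.

* For $J_H>0$ and $\Delta>1$, the quantity $w_0$ falls from 3 to 0 on cooling, while each $g$ grows monotonically from 0 to 1. The solutions are unique, and $0<T_G<T_P<T_S$.
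* For $J_H<0$, we have $r>1$ and $g_G=0$, and we set $T_G=0$. On cooling, $w_0/r$ falls from 3 to 0, while $g_P/r$ and $g_S/r$ increase from 0. The solutions are unique, and $0<T_P<T_S$.
* For $J_H=0$, or $J_H>0$ and $\Delta\le1$, we have $w_0>g_S$ at all temperatures. We set all three thresholds to zero.

**Result 2.** At $T>0$, the Gibbs state of a finite lattice, or its restriction to any finite union of bipyramids in the infinite lattice, has the following structure.

| Temperature | Structure of the state |
|---|---|
| $T<T_G$ | Not a mixture of products of one-spin and two-spin states |
| $T_G\le T<T_P$ | Such a mixture, but not PPT across a cut that isolates one Heisenberg spin |
| $T_P\le T<T_S$ | Entangled, yet separable across every bipartition |
| $T\ge T_S$ | Fully separable |

The result holds on any underlying graph, for any $J_I$, and in any uniform longitudinal field.

*Proof.* The state has the form

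$$
\sum_{\{\sigma\}}P(\{\sigma\})\,|\{\sigma\}\rangle\langle\{\sigma\}|\otimes\bigotimes_j\rho_j(\ell_j).
$$

Each $\rho_j(\ell_j)$ is the thermal state of an isolated triangle in a longitudinal field, so it has $w_\pm=w_0$. If these states are fully separable, separable across all cuts, or biseparable, inserting their decompositions gives the corresponding property of the lattice state.

Conversely, project the Ising spins onto a configuration of non-zero probability and trace out all triangles but one. These local operations produce some $\rho_j(\ell_j)$. They preserve full separability, the PPT property, and the property of being a mixture of products of one-spin and two-spin states. Result 1 now gives the table. ∎

The third row describes bound entanglement. It is present in some temperature window whenever the model is entangled at all.

For $J_H<0$ and $\Delta=1$, Eq. (14) gives $r=4$ at $T_P$ and $r=3$ at $T_S$. In units of $|J_H|/4$, the values of $k_BT$ are $6/\ln4\approx4.33$ and $6/\ln3\approx5.46$, in agreement with the known isotropic window [8,9]. For $\Delta=2$, the anisotropy used in Ref. [2], Eq. (14) gives:

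| | $k_BT_G/\lvert J_H\rvert$ | $k_BT_P/\lvert J_H\rvert$ | $k_BT_S/\lvert J_H\rvert$ |
|---|---|---|---|
| $J_H>0$ | 0.65 | 0.85 | 0.86 |
| $J_H<0$ | 0 | 1.77 | 2.22 |

The thresholds are proportional to $|J_H|$, whereas $k_BT_c<J_I$. The ratio $T_S/T_c$ is therefore unbounded in the chiral regime.

The same conclusion holds for a single triangle with all other spins traced out. By Eq. (7) and Result 1(d), it is entangled whenever

$$
w_0\cosh^2(\beta J_I)<g_S(r).
\tag{15}
$$

For example, take $\Delta=2$ and $J_H=-2J_I$, where the concurrence disappears at $k_BT\approx k_BT_c\approx0.327J_I$ [2]. With $b=\beta J_I\ge1/4$, Eq. (15) reads

$$
3e^{-4b}\cosh^2b+3e^{-6b}<2 .
$$

The left side decreases with $b$ and is below $1.85$ at $b=1/4$. The triangle is thus entangled at all temperatures up to $4J_I/k_B$, which is more than twelve times the critical temperature.

### 3.4. Concurrence near the critical and zero temperatures

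We return to the square lattice in zero field. Tracing one spin out of Eq. (5) and applying Wootters' formula [18] gives

$$
\mathcal C=\tfrac23\max\Big\{0,\ |1-r|(a_1+a_2)-\sqrt{[3a_0+(1+2r)a_1][3a_3+(1+2r)a_2]}\Big\},
$$

where the $a_k$ are those of the normalized state. With $\lambda=a_1/a_2=f(1/2)/f(-1/2)$, we have $\mathcal C>0$ exactly when

$$
(1-r)^2\,\frac{(\lambda+1)^2}{\lambda}>(1+2r+w_+\lambda)\Big(1+2r+\frac{w_-}{\lambda}\Big).
\tag{16}
$$

Let $T_{th}$ be the supremum of the temperatures at which $\mathcal C>0$. Below, $\asymp$ means equality up to factors bounded above and below by positive constants depending only on $\Delta$.

**Result 3.**

**(a)** For $J_H<0$, the concurrence vanishes throughout the disordered phase and in a neighbourhood of every critical temperature. As $J_H/J_I\to-\infty$ at fixed $\Delta$,

$$
\frac{T_c-T_{th}}{T_c}\asymp\exp\Big[-\frac{2|J_H|}{k_BT_c}\min\{3\Delta,\Delta+2\}\Big].
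\tag{17}
$$

**(b)** If $J_H<0$, or if $J_H>0$ and $\Delta>1$, then $\mathcal C>0$ at all sufficiently low positive temperatures, even when the ground state is classical. In the second case the triangle is also genuinely tripartite entangled at those temperatures.

*Proof of (a).* When $M=0$ we have $\lambda=1$. For $r>1$, the left side of Eq. (16) is then $4(r-1)^2<(1+2r)^2$, so it is strictly smaller than the right side. Both sides are continuous in $T$, which proves the first assertion.

For Eq. (17), set $J_I=1$ and consider $1\le\beta\le4$. The system is disordered for smaller $\beta$. On this interval, $w_0/(1+2r)$ and its derivative tend uniformly to zero as $J_H\to-\infty$. By Eq. (3), $e^{2K}$ converges to $\cosh(\beta/2)$ together with its derivative. Hence there is a single critical point in the interval, with $\beta_c\to2\,\mathrm{arcosh}(1+\sqrt2)\approx3.06$. Equation (4) gives $M^8\asymp\beta-\beta_c$ for $\beta\ge\beta_c$.

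Furthermore,

$$
f(1/2)-f(-1/2)=\frac{2M\sinh(\beta/2)}{Z_1},\qquad f(\pm1/2)\asymp\frac1{Z_1}.
$$

So $\lambda\asymp1$ and $(\lambda-1)^2/\lambda\asymp M^2$, while Eq. (7) gives $w_\pm\asymp w_0$. Rewrite Eq. (16) as

$$
(r-1)^2\,\frac{(\lambda-1)^2}{\lambda}>3(4r-1)+(1+2r)\Big(w_+\lambda+\frac{w_-}{\lambda}\Big)+w_+w_- .
$$

The right side is $\asymp r(1+w_0)$. Therefore $\mathcal C>0$ exactly when $\beta-\beta_c$ exceeds a quantity that is $\asymp\eta(\beta)^4$, where

$$
\eta(\beta)=e^{-\beta|J_H|\min\{3\Delta,\Delta+2\}/2}\asymp\frac{1+w_0}{r}.
$$

The function $\eta$ decreases with $\beta$. Since $|J_H|\eta(\beta_c)^4\to0$, we also have $\eta(\beta)\asymp\eta(\beta_c)$ whenever $\beta-\beta_c=O(\eta(\beta_c)^4)$. Equation (17) follows.

*Proof of (b).* Put $\zeta=e^{\beta J_I}$ and let $T\to0$. Equation (3) gives $e^{2K}\ge\sqrt\zeta/2$, and Eq. (4) gives $P_0+2P_{-1}=1-M=O(e^{-8K})$. Consequently

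$$
Z_1f(m)=(1+o(1))\,\zeta^m+O(\zeta^{-3/2})+O(\zeta^{-2-m}).
$$

It follows that $\lambda\sim\zeta$, $w_+\sim w_0$ and $w_-=O(w_0\zeta)$.

In both regimes $w_0=o(1+r)$ and $|1-r|\sim1+r$. The left side of Eq. (16) is asymptotic to $(1+r)^2\zeta$. The right side is

$$
O\big((1+r+w_0\zeta)(1+r+w_0)\big)=o\big((1+r)^2\zeta\big).
$$

Hence $\mathcal C>0$. For $J_H>0$ and $\Delta>1$, we also have $w_+\to0$ and $g_G(r)\to1$, so Result 1(a) gives genuine tripartite entanglement. ∎

Result 3 corrects two numerical observations of Ref. [2]. First, the chiral concurrence threshold never coincides with the critical temperature. The gap is easy to miss: for $\Delta=2$ and $J_H=-2J_I$, the exponential in Eq. (17) is about $10^{-21}$. Second, the lower thresholds reported above the classical ground state, at $J_H/|J_I|=-0.4$ and $0.8$, are not true thresholds. The concurrence remains positive, though small, as $T\to0$.

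## 4. Conclusions

We have obtained necessary and sufficient conditions for biseparability, separability across a cut and full separability in the Ising-Heisenberg lattice of trigonal bipyramids. The main step is the solution of the full separability problem for the states (5). Each separable state of this family is the average of one coplanar product state, at most one 120° umbrella and the two polarized states. The criterion has a closed form except for the reduced triangle in the ordered phase with $J_H<0$, where it is the two-variable condition (9).

For the whole lattice, the three thresholds of Eq. (14) are set by the Heisenberg exchange alone, and full separability is always reached through a window of bound entanglement. The apparent link between chiral entanglement and the critical temperature is a property of the pair concurrence. For $J_H<0$ the concurrence requires a non-zero spontaneous magnetization, while the entanglement of the triangle does not and can persist far into the disordered phase.

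## References

[1] L. Gálisová, J. Phys.: Condens. Matter 31 (2019) 465801.

[2] L. Gálisová, Bipartite entanglement in the spin-1/2 Ising-Heisenberg planar lattice constituted of identical trigonal bipyramidal plaquettes, arXiv:2006.00540.

[3] L. Gálisová, M. Kaczor, Entropy 23 (2021) 1671.

[4] X. Wang, H. Fu, A. I. Solomon, J. Phys. A 34 (2001) 11307.

[5] N. Canosa, R. Rossignoli, Phys. Rev. A 73 (2006) 022347; arXiv:1112.1279.

[6] L. Novo, T. Moroder, O. Gühne, Phys. Rev. A 88 (2013) 012305.

[7] T. Eggeling, R. F. Werner, Phys. Rev. A 63 (2001) 042111.

[8] G. Tóth, C. Knapp, O. Gühne, H. J. Briegel, Phys. Rev. A 79 (2009) 042334.

[9] H. Kampermann, O. Gühne, C. Wilmott, D. Bruß, Phys. Rev. A 86 (2012) 032307.

[10] N. Yu, Phys. Rev. A 94 (2016) 060101(R).

[11] Z.-H. Chen, Z.-H. Ma, O. Gühne, S. Severini, Phys. Rev. Lett. 109 (2012) 200503.

[12] R. Pourkhodabakhshi, F. Dominie, D. Gajera, S. H. Curnoe, arXiv:2609.18721.

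[13] J. Mathé, A. Usui, O. Gühne, G. Vitagliano, arXiv:2611.33284.

[14] L. Onsager, Phys. Rev. 65 (1944) 117.

[15] C. N. Yang, Phys. Rev. 85 (1952) 808.

[16] M. Horodecki, P. Horodecki, R. Horodecki, Phys. Lett. A 223 (1996) 1.

[17] S. Miyashita, H. Kawamura, J. Phys. Soc. Jpn. 54 (1985) 3385.

[18] W. K. Wootters, Phys. Rev. Lett. 80 (1998) 2245.
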